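\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\eps{\varepsilon}
\newcommand\lin[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\title{An approximate de Bruijn--Erd\H os theorem\\ in all metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of de Bruijn and Erd\H{o}s, $n$ points in the plane lie on one line or span at least $n$ lines. Chen and Chv\'atal asked whether this remains true in every finite metric space. The best general lower bound in the literature is of order $n^{2/3}$.

We prove an approximate version of their statement, with a linear bound, for all metric spaces: either some line contains more than $(1-\eps)n$ of the $n$ points, or there are at least $\eps^2n/169$ distinct lines. The linear order of growth cannot be improved.

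If every line has $o(n)$ points, we obtain $(1-o(1))n$ distinct lines, which is asymptotically the conjectured number.
\end{abstract}

\section{Lines in metric spaces}\label{sec:intro}

De Bruijn and Erd\H{o}s~\cite{dBE} showed that $n$ points in the plane, not all on one line, span at least $n$ lines. This statement can be formulated in any metric space $(X,d)$. For distinct points $a,x,b$, write $[axb]$, and say that $x$ is {\em between} $a$ and $b$, if
\[
d(a,b)=d(a,x)+d(x,b).
\]
This relation goes back to Menger~\cite{Menger}. Three points are {\em collinear} if one of them is between the other two. The {\em line generated} by the pair $ab$ is
\[
\lin ab=\{a,b\}\cup\{x;\ [xab]\text{ or }[axb]\text{ or }[abx]\}.
\]
Chen and Chv\'atal~\cite{CC} posed the following problem.

\begin{center}
{\em Does every metric space on $n\ge2$ points have either a line containing\\ all the points, or at least $n$ distinct lines?}
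\end{center}

Kantor and Patk\'os~\cite{KP} obtained a linear lower bound in the plane with the $L_1$ metric. For general metric spaces, even a linear bound is open. Our main result gives such a bound when ``all the points'' is relaxed to ``almost all the points''. It makes no assumption on the metric.

\begin{theorem}\label{thm:main1}
Let $0<\eps\le1$. In every metric space on $n\ge2$ points, either some line contains more than $(1-\eps)n$ points, or there are at least $\eps^2n/169$ distinct lines.
\end{theorem}

When the lines are small compared to the whole space, the constant in front of $n$ tends to the conjectured value $1$.

\begin{theorem}\label{thm:main2}
If no line of a metric space on $n\ge2$ points contains more than $\delta n$ points, then there are at least $(1-13\delta^{1/4})n$ distinct lines.
\end{theorem}

For comparison, counting pairs of points gives a linear number of lines when all lines have $O(\sqrt n)$ points. Both theorems apply, in particular, to $L_1$ and $L_\infty$ metrics, with constants that do not depend on the dimension.

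In the Euclidean plane, the hypothesis that every line misses $\eps n$ points forces quadratically many lines, by a theorem of Beck~\cite{Beck}. In metric spaces it does not. At the end of the paper we describe a space with $n+3$ lines, none of which has more than $2n/3$ points. So for every fixed $\eps\le1/3$, Theorem~\ref{thm:main1} is tight up to a constant factor.

The first alternative of Theorem~\ref{thm:main1} can be strengthened. In a space with few lines, a positive fraction of the points can be matched into pairs that generate very large lines.

\begin{theorem}\label{thm:main3}
Let $0<\eps\le1$. In every metric space on $n\ge2$ points, either there are more than $\eps n/4$ disjoint pairs, each generating a line with more than $(1-\eps)n$ points, or there are at least $\eps^2n/676$ distinct lines.
\end{theorem}

These results do not settle the Chen--Chv\'atal problem. They give no linear bound for spaces in which many disjoint pairs generate lines missing only $o(n)$ points. By Theorem~\ref{thm:main3}, these are the only spaces for which a linear bound could fail.

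We now recall the earlier work; see~\cite{survey} for a survey. In an $n$-point metric space in which no line contains all the points, the number of lines is known to be
\begin{itemize}
\item at least $\log_2 n$, by Chen and Chv\'atal~\cite{CC},
\item $\Omega(n^{1/2})$, by Aboulker, Chen, Huzhang, Kapadia and Supko~\cite{ACHKS}, and
\item $\Omega(n^{2/3})$, by Huang~\cite{Huang}.
\end{itemize}
Theorem~\ref{thm:main1} improves on the last bound whenever every line misses much more than $n^{5/6}$ points. Linear bounds have been proved for special classes of metrics. For the $L_1$ plane, Kantor and Patk\'os~\cite{KP} found $n/37$ lines, and $n$ lines when no two points share a coordinate; Kantor~\cite{Kantor} improved the first bound to $\lceil n/2\rceil$. A space with $w$ distinct distances has at least $n/(5w)$ lines~\cite{ACHKS}. The problem has an affirmative answer when all nonzero distances are $1$ or $2$~\cite{Chv12}, and for several classes of graphs, such as chordal graphs~\cite{chordal}. Our proof uses ideas from~\cite{ACHKS} and~\cite{Huang}. We indicate them where they occur, and we include all proofs.

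From now on, $(X,d)$ is a metric space on $n\ge2$ points, $m$ is the number of its lines, and $K$ is the largest number of points on a line. The lines of a subspace $Y\subseteq X$ are the sets $\lin ab\cap Y$ with $a,b\in Y$, so a subspace has at most $m$ lines.

\section{Geodesic sequences of points}\label{sec:geod}

This section contains the counting argument that produces the lines.

Distinct points $p_1,\dots,p_t$ form a {\em geodesic}, written $[p_1\dots p_t]$, if
\[
d(p_1,p_t)=\sum_{i=1}^{t-1}d(p_i,p_{i+1}).
\]
Two consequences of the triangle inequality will be used without comment. A subsequence of a geodesic is a geodesic. If $[p_1\dots p_t]$ and $[p_iqp_{i+1}]$, then inserting $q$ after $p_i$ gives a geodesic. A set {\em lies on a geodesic} if its points form a geodesic in some order, or equivalently, if it is isometric to a set of real numbers.

The following lemma is implicit in the proof of~\cite[Lemma 2.2]{ACHKS}, where one line is chosen from each family $\cL_i$. We will need the whole families.

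\begin{lemma}\label{lem:disjoint}
Let $[p_1\dots p_t]$, and for $1\le i<t$ put
\[
\cL_i=\{\lin{p_i}{z};\ z\notin\lin{p_i}{p_{i+1}}\}.
\]
Then the families $\cL_1,\dots,\cL_{t-1}$ are pairwise disjoint.
\end{lemma}

\begin{proof}
A line of $\cL_i$ contains $p_i$ and does not contain $p_{i+1}$. Suppose that a line $L=\lin{p_i}{z}$, with $z\notin\lin{p_i}{p_{i+1}}$, also belongs to $\cL_j$ for some $j>i$. Then $p_j\in L$ and $p_{j+1}\notin L$. In particular $j>i+1$, and $p_i,p_j,z$ are three distinct collinear points. If $[zp_ip_j]$, then $[zp_ip_{i+1}]$. If $[p_ip_jz]$, then $[p_ip_{i+1}z]$. Both contradict the choice of $z$, so we have $[p_izp_j]$. But then $[p_izp_jp_{j+1}]$, which gives $p_{j+1}\in L$, a contradiction.
\end{proof}

Call a set $R$ of ordered pairs of distinct points {\em straight} if for every point $y$ and every line $L$, the set
\[
\{y\}\cup\{z;\ (y,z)\in R\text{ and }\lin yz=L\}
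\]
lies on a geodesic. In the Euclidean plane, the set of all pairs is straight. There, one finds $n-K$ lines by counting those that cross a largest line. The next lemma adapts this classical count.

\begin{lemma}\label{lem:count}
If a straight set $R$ contains all but at most $\beta$ ordered pairs of distinct points, then $m\ge n-K-2\sqrt\beta$.
\end{lemma}

\begin{proof}
Put $k=n-K-2\sqrt\beta$; we may assume $k>0$. Let $U$ consist of the points $y$ for which at most $\sqrt\beta$ pairs $(y,z)$ are missing from $R$. Then $|X\setminus U|\le\sqrt\beta$, so $|U|>K\ge2$. Let $p_1,\dots,p_t$ be a geodesic in $U$ with as many points as possible; thus $t\ge2$.

Fix $i<t$. There are at least $k$ points $z\in U$ such that $z\notin\lin{p_i}{p_{i+1}}$ and $(p_i,z)\in R$. Those among them that give the same line $\lin{p_i}{z}$ form, together with $p_i$, a geodesic in $U$, so there are at most $t-1$ of them. Therefore $|\cL_i|\ge k/(t-1)$. By Lemma~\ref{lem:disjoint}, $m\ge|\cL_1|+\dots+|\cL_{t-1}|\ge k$.
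\end{proof}

In general the set of all pairs is far from straight. In a complete multipartite graph, for example, all pairs that join two given parts generate the same line. In the next three sections we show that, whenever $m\le n$, discarding $O(mn)$ pairs suffices to obtain a straight set.

\section{Pairs with a common line; one geodesic is found}\label{sec:pairs}

A point $x$ is an {\em inner point} of the pair $ab$ if $[axb]$, and an {\em outer point} if $[xab]$ or $[abx]$. A pair is
\begin{itemize}
\item {\em simple} if it has no inner point,
\item {\em maximal} if it has no outer point.
\end{itemize}
Four points $q_1,q_2,q_3,q_4$ form a {\em parallelogram} if $[q_{i-1}q_iq_{i+1}]$ for all $i$ modulo~$4$. The pairs $q_iq_{i+1}$ are its {\em sides}, and $q_1q_3$, $q_2q_4$ are its {\em diagonals}. Each diagonal is half as long as the perimeter.

The next two lemmas belong to the classification of pairs that generate the same line, developed in~\cite{ACHKS} and~\cite{Huang}. The first is essentially due to Menger~\cite{Menger}.

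\begin{lemma}\label{lem:four}
If every three of four distinct points are collinear, then the four points lie on a geodesic or form a parallelogram.
\end{lemma}

\begin{proof}
Name the points $a,b,u,v$ so that $d(a,b)$ is a largest distance among them. Then $[aub]$ and $[avb]$. Each of $[auv]$, $[avu]$, $[buv]$, $[bvu]$ gives a geodesic through all four points. If none of these holds, then $[uav]$ and $[ubv]$, and $a,u,b,v$ form a parallelogram.
\end{proof}

\begin{lemma}\label{lem:two}
Let $ab$ and $uv$ be distinct pairs that generate the same line.
\begin{itemize}
\item[(i)] If both are maximal, then they are the diagonals of a parallelogram. In particular, they are disjoint.
\item[(ii)] If they are the diagonals of a parallelogram, then both are maximal.
\item[(iii)] If they have a common inner point $p$ and $ab$ is not maximal, then $\{a,b,u,v,p\}$ lies on a geodesic.
\end{itemize}
\end{lemma}

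\begin{proof}
Every three distinct points of $\{a,b,u,v\}$ are collinear.

(i) If this set lies on a geodesic, one of the two pairs has an outer point. Otherwise it has four points and, by Lemma~\ref{lem:four}, they form a parallelogram. A side of a parallelogram has outer points, so our pairs are the diagonals.

(ii) By symmetry, it suffices to rule out $[abw]$. Since $u$ and $v$ are inner points of $ab$, this would give $[ubw]$ and $[vbw]$, and we also have $[ubv]$. The distances among $u,v,w$ would then be the pairwise sums of three positive numbers. Hence $w\notin\lin uv$, although $w\in\lin ab$.

(iii) Suppose first that the pairs meet, say $a=u$. We have
\[
d(b,v)\le d(b,p)+d(p,v)<d(b,a)+d(a,v),
\]
so $[bav]$ fails. Thus $[abv]$ or $[avb]$, and we obtain $[apbv]$ or $[apvb]$.

Now let the pairs be disjoint, and put $S=d(a,b)+d(u,v)$. Since $S$ is the sum of the distances from $p$ to the four points, the triangle inequality gives
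\begin{equation}\label{eq:cross}
d(a,v)+d(u,b)\le S\qquad\text{and}\qquad d(a,u)+d(b,v)\le S.
\end{equation}
If $ab$ and $uv$ were sides of a parallelogram, one of the left-hand sides would equal its perimeter, which exceeds $S$. By (ii), they are not diagonals either. So the four points lie on a geodesic. Identify them with real numbers, and choose the names so that $a<b$ and $u<v$. Then
\[
d(a,v)+d(u,b)\ge(v-a)+(b-u)=S.
\]
Equality must hold here and in the first part of~(\ref{eq:cross}). This yields $a<v$, $u<b$, $[apv]$ and $[upb]$. So $a$ and $u$ precede $b$ and $v$, and $p$ is between the second and the third point of the geodesic. We can insert it there.
\end{proof}

For a line $L$ and a point $p$, let $\cG(L,p)$ be the set of non-maximal pairs that generate $L$ and have $p$ as an inner point. The following lemma is our main structural tool. Huang~\cite{Huang} proved a related statement for connected families of interlocked pairs.

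\begin{lemma}\label{lem:one}
The point $p$ and the points of all pairs in $\cG(L,p)$ lie on a single geodesic.
\end{lemma}

\begin{proof}
Let $P$ be the union of the pairs; we may assume it is nonempty. Choose $a\in P$ closest to $p$, and put
\[
A=\{a\}\cup\{u\in P;\ [pau]\},\qquad B=P\setminus A.
\]
By Lemma~\ref{lem:two}(iii), any pair in $\cG(L,p)$ lies on a geodesic together with $p$ and $a$. Exactly one of its points is on the same side of $p$ as $a$, and this point is in $A$ by the choice of $a$. So every pair has one point in $A$ and one in $B$.

Any two pairs in $\cG(L,p)$ also lie on a geodesic together with $p$. Their points $u,v\in A$ satisfy
\[
d(u,v)\le d(u,a)+d(a,v)<d(u,p)+d(p,v),
\]
so they are on the same side of $p$. Their points in $B$ are therefore both on the other side. It follows that the map sending $p$ to $0$, each $u\in A$ to $-d(p,u)$, and each $u\in B$ to $d(p,u)$ preserves all distances.
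\end{proof}

\section{Upper bounds for maximal and simple pairs}\label{sec:few}

Lemma~\ref{lem:one} says nothing about maximal pairs or simple pairs. In this section we bound their number in terms of $m$ and $K$. We will twice use the fact that $\binom g2\le m$ implies $g\le2\sqrt m$.

\begin{lemma}\label{lem:maximal}
Every line is generated by at most $2\sqrt m$ maximal pairs.
\end{lemma}

\begin{proof}
Suppose that $g\ge2$ maximal pairs generate the same line. By Lemma~\ref{lem:two}(i), they are disjoint and have a common length $D$. Let $Y$ be their union, and let $y^*$ denote the partner of $y\in Y$. Any two of the pairs are the diagonals of a parallelogram, so for all $y,z\in Y$ we have
\begin{equation}\label{eq:antipode}
d(y^*,z)=D-d(y,z),\qquad d(y^*,z^*)=d(y,z).
\end{equation}
For the rest of the proof we work in the subspace $Y$. We will find $\binom g2$ lines in it.

Let $a,b\in Y$ with $b\ne a,a^*$, and let $J$ be the set of inner points of $ab$. The points $a^*$ and $b^*$ are outer points of $ab$. For $u\notin\{a,b,a^*,b^*\}$, (\ref{eq:antipode}) shows that $[uab]$ is equivalent to $[abu^*]$; hence $u$ is an outer point if and only if $u^*$ is. If $u\in J$, then $u^*$ is neither an outer point nor an inner point, because
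\[
d(u^*,a)+d(u^*,b)=2D-d(a,b)>d(a,b).
\]
Consequently
\begin{equation}\label{eq:J}
J=\{u\in\lin ab;\ u^*\notin\lin ab\}.
\end{equation}

If $J\neq\emptyset$, then no other pair of this kind generates $\lin ab$. Indeed, by~(\ref{eq:J}) such a pair would have the same set $J$ of inner points. By Lemma~\ref{lem:two}(iii), the two pairs would overlap on a geodesic. A point of one pair would then be an inner point of the other, whereas $J$ is disjoint from both.

Now consider two of the maximal pairs, $aa^*$ and $bb^*$. If one of $ab$, $ab^*$ has an inner point, assign to them the line that it generates. Otherwise assign to them the line $\lin ab$, which in this case equals $\{a,b,a^*,b^*\}$. To see this, note that any further point would give a point $u\ne a^*$ with $[abu]$. Then $[abua^*]$, and so $u^*$ would be an inner point of $ab^*$.

By~(\ref{eq:J}), a line assigned in the first way differs from a line assigned in the second way. In both cases the line determines the two maximal pairs. Hence $\binom g2\le m$.
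\end{proof}

For a line $L$, let $G_L$ be the graph on $L$ whose edges are the simple pairs that generate $L$. In a subgraph of $G_L$, call two vertices {\em siblings} if they have a common neighbor. If $xy$ and $xy'$ are distinct edges of $G_L$, then $x,y,y'$ are collinear and both pairs are simple, so $[yxy']$.

The idea of passing to a subgraph of minimum degree three and finding interchangeable points in it comes from the treatment of spaces with few distances in~\cite{ACHKS}.

\begin{lemma}\label{lem:core}
Let $H$ be a subgraph of $G_L$ with minimum degree at least $3$, in which every two siblings form a maximal pair. Then every matching in $H$ has at most $2\sqrt m$ edges.
\end{lemma}

\begin{proof}
Neighbors and siblings are taken in $H$ throughout.

\begin{claim}\label{clm:sides}
Let $y,y'$ be distinct neighbors of $x$, and let $u\in L\setminus\{x,y,y'\}$. Then either $[uxy]$ and $[uxy']$, or $[xyu]$ and $[xy'u]$.
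\end{claim}

Since $xy$ is simple and generates $L$, we have $[uxy]$ or $[xyu]$, and likewise for $y'$. If $[uxy]$ and $[xy'u]$, then $[uy'xy]$, so $yy'$ is not maximal. The other mixed case is symmetric. This proves the claim.

\begin{claim}\label{clm:twins}
All edges at a vertex $x$ have the same length, which we denote by $r(x)$. If $y$ and $y'$ are siblings, then $d(y,y')=2r(y)$, and $d(u,y)=d(u,y')$ for all $u\in L\setminus\{y,y'\}$.
\end{claim}

Fix a neighbor $y$ of $x$ and a neighbor $x'\ne x$ of $y$. Let $y'\neq y$ be any neighbor of $x$. We have $[xyx']$ and $[yxy']$, so the four points are distinct. Claim~\ref{clm:sides}, applied at $x$ and at $y$, gives $[xy'x']$ and $[yx'y']$. Thus
\begin{align*}
d(x,y)+d(y,x')&=d(x,y')+d(y',x'),\\
d(x,y)+d(x,y')&=d(y,x')+d(y',x'),
\end{align*}
and subtracting gives $d(x,y')=d(y,x')$. So all neighbors of $x$ other than $y$ are equally far from $x$. As $y$ was arbitrary and $x$ has at least three neighbors, all edges at $x$ have the same length. The assertions about siblings now follow from $[yxy']$ and Claim~\ref{clm:sides}.

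\medskip

Call a pair $ab$ of vertices of $H$ {\em remote} if $d(a,b)>\max\{r(a),r(b)\}$.

\begin{claim}\label{clm:remote}
Distinct remote pairs generate distinct lines.
\end{claim}

Let $ab$ be remote. We show that $a$ and $b$ are the only vertices of $H$ that lie in $\lin ab$ and have a sibling outside it. Let $y\in\lin ab\setminus\{a,b\}$ be a vertex of $H$, and let $y'$ be a sibling of $y$. Either $y'\in\{a,b\}$, or $y'$ has the same distances to $a$ and $b$ as $y$ does. In both cases $y'\in\lin ab$. On the other hand, $a$ has at least two siblings, so it has a sibling $a'\ne b$. By Claim~\ref{clm:twins}, $d(a',b)=d(a,b)$ and $d(a,a')=2r(a)<2d(a,b)$. Hence $a'\notin\lin ab$. The same argument applies to $b$, which proves the claim.

\medskip

Finally, let $xy$ and $uv$ be disjoint edges of $H$. Since $u\in L$, we may name the ends of the first edge so that $[xyu]$. Choose a sibling $u'\ne y$ of $u$. Then
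\[
2r(u)=d(u,u')\le d(u,y)+d(y,u')=2d(y,u),
\]
and so $d(x,u)=d(x,y)+d(y,u)\ge r(x)+r(u)$. Thus every two disjoint edges are joined by a remote pair. A matching with $g$ edges gives $\binom g2$ remote pairs, and $\binom g2\le m$ by Claim~\ref{clm:remote}.
\end{proof}

\begin{lemma}\label{lem:simple}
There are at most $4mK+12m^{3/2}K^{1/2}$ simple pairs.
\end{lemma}

\begin{proof}
Each simple pair is an edge of exactly one graph $G_L$. Put $s=\lceil\sqrt K\rceil\le2\sqrt K$. We delete edges from these graphs in three steps.

First, delete both edges of every path $y,x,y'$ in a graph $G_L$ for which $yy'$ is not maximal. Such a pair $yy'$ belongs to $\cG(M,x)$, where $M=\lin{y}{y'}$. Since $xy$ and $xy'$ are simple, $y$ and $y'$ must be the two points next to $x$ on the geodesic given by Lemma~\ref{lem:one}. So the path is determined by the line $M$ and the point $x\in M$, and we delete at most $2mK$ edges in all. From now on, every two siblings form a maximal pair.

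Second, delete simultaneously all edges at the vertices whose degree in their graph exceeds $s$. An edge $xy$ at such a vertex $x$ gives at least $s$ ordered triples $(y,x,y')$ in which $yy'$ is maximal and $[yxy']$. By Lemma~\ref{lem:maximal}, there are at most $2m^{3/2}$ maximal pairs, and hence at most $4m^{3/2}K$ such triples. So this step deletes at most $4m^{3/2}K/s\le4m^{3/2}K^{1/2}$ edges.

Third, in each graph, keep removing vertices of degree at most $2$ for as long as possible. This deletes at most $2K$ edges from each graph, and at most $2mK$ in all.

Each remaining nonempty graph satisfies the hypothesis of Lemma~\ref{lem:core}. The at most $4\sqrt m$ vertices of a maximum matching cover all its edges, and all degrees are at most $s$. So it has at most $4s\sqrt m\le8\sqrt{mK}$ edges. At most $8m^{3/2}K^{1/2}$ edges remain in total, and adding the four bounds finishes the proof.
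\end{proof}

\section{Definition of regular pairs; few pairs are discarded}\label{sec:regular}

We can now define the straight set. Call an ordered pair $(y,z)$ of distinct points {\em regular} if there is a point $x$ such that
\begin{itemize}
\item $[xyz]$,
\item $\lin xz=\lin yz$, and
\item the pair $xz$ is not maximal.
\end{itemize}

\begin{lemma}\label{lem:straight}
The set of regular pairs is straight.
\end{lemma}

\begin{proof}
Fix a point $y$ and a line $L$. If $(y,z)$ is regular and $\lin yz=L$, then the pair $xz$ from the definition belongs to $\cG(L,y)$. By Lemma~\ref{lem:one}, $y$ and all such points $z$ lie on one geodesic.
\end{proof}

\begin{lemma}\label{lem:irregular}
At most $11mK+24m^{3/2}K^{1/2}$ ordered pairs of distinct points are not regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:simple}, there are at most $8mK+24m^{3/2}K^{1/2}$ ordered simple pairs. The maximal pairs that generate a given line are disjoint, by Lemma~\ref{lem:two}(i), so there are at most $mK$ ordered maximal pairs.

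It remains to count the ordered pairs $(y,z)$ that are not regular, not simple and not maximal. For such a pair, put $L=\lin yz$, and let $p$ be an inner point of $yz$ closest to $z$. Then $yz\in\cG(L,p)$, and the pair $pz$ is simple. So $z$ is one of the two points next to $p$ on the geodesic given by Lemma~\ref{lem:one} for $L$ and $p$. Hence there are at most $2mK$ possible triples $(L,p,z)$.

We claim that the triple determines $y$. Suppose that $(y,z)$ and $(y',z)$ give the same triple, with $y\ne y'$. Both $y$ and $y'$ lie on that geodesic, on the side of $p$ opposite to $z$, so we may assume $[y'yz]$. The pair $y'z$ generates $L$ and is not maximal. Therefore $(y,z)$ is regular, a contradiction.
\end{proof}

\section{No very large line: linearly many lines exist}\label{sec:final}

All three theorems follow from one inequality.

\begin{proposition}\label{prop:master}
If $m\le n$, then $n-K\le m+12\,m^{1/2}(nK)^{1/4}$.
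\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:straight} and~\ref{lem:irregular}, we can apply Lemma~\ref{lem:count} with $\beta=11mK+24m^{3/2}K^{1/2}$. Since $K\le n$ and $m\le n$, we have $\beta\le35m\sqrt{nK}$. Finally, $2\sqrt{35}<12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Suppose that $K\le(1-\eps)n$. We may assume $m\le n$. Proposition~\ref{prop:master} gives
\[
\eps n\le n-K\le m+12\sqrt{mn}\le13\sqrt{mn},
\]
and so $m\ge\eps^2n/169$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We may assume $m\le n$ and $\delta\le1$. Proposition~\ref{prop:master} gives
\[
m\ge n-K-12n^{3/4}K^{1/4}\ge(1-\delta-12\delta^{1/4})n\ge(1-13\delta^{1/4})n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We may assume $n\ge4$, as otherwise a single line is enough. Take a largest family of disjoint pairs that generate lines with more than $(1-\eps)n$ points, and suppose that it has at most $\eps n/4$ members. Remove their points from $X$ to obtain a subspace $Y$ with $n'\ge n/2\ge2$ points. Every pair in $Y$ generates a line that misses at least $\eps n$ points of $X$, and hence at least $\eps n/2$ points of $Y$. Theorem~\ref{thm:main1}, applied to $Y$ with the parameter $\eps n/(2n')$, gives
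\[
m\ge\frac{(\eps n/2)^2}{169n'}\ge\frac{\eps^2n}{676}.\qedhere
\]
\end{proof}

\begin{remark}
Here is the example announced in Section~\ref{sec:intro}. Let $t\ge2$ and $n=3t$. For $i\in\mathbb Z_3$, put $X_i=\{i\}\times\{1,\dots,t\}$, and define distances on $X_0\cup X_1\cup X_2$ by
\[
d\big((i,a),(i,b)\big)=|a-b|,\qquad d\big((i,a),(i+1,b)\big)=t+b.
\]
Three points of one set $X_i$ are collinear, and so are one point of $X_i$ and two points of $X_{i+1}$. All other triples satisfy the triangle inequalities strictly. So $d$ is a metric. Its lines are the $n$ sets $\{x\}\cup X_{i+1}$ with $x\in X_i$, and the three sets $X_i\cup X_{i+1}$. Thus $m=n+3$ and $K=2n/3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACHKS}
P.~Aboulker, X.~Chen, G.~Huzhang, R.~Kapadia and C.~Supko,
{\em Lines, betweenness and metric spaces},
Discrete Comput. Geom. 56 (2016), 427--448.

\bibitem{chordal}
L.~Beaudou, A.~Bondy, X.~Chen, E.~Chiniforooshan, M.~Chudnovsky, V.~Chv\'atal, N.~Fraiman and Y.~Zwols,
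{\em A De Bruijn--Erd\H{o}s theorem for chordal graphs},
Electron. J. Combin. 22 (2015), P1.70.

\bibitem{Beck}
J.~Beck,
{\em On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry},
Combinatorica 3 (1983), 281--297.

\bibitem{CC}
X.~Chen and V.~Chv\'atal,
{\em Problems related to a de Bruijn--Erd\H{o}s theorem},
Discrete Appl. Math. 156 (2008), 2101--2108.

\bibitem{Chv12}
V.~Chv\'atal,
{\em A De Bruijn--Erd\H{o}s theorem for 1-2 metric spaces},
arXiv:1205.1170.

\bibitem{survey}
V.~Chv\'atal,
{\em A De Bruijn--Erd\H{o}s theorem in graphs?},
arXiv:1812.06288.

\bibitem{dBE}
N.~G. de Bruijn and P.~Erd\H{o}s,
{\em On a combinatorial problem},
Indag. Math. 10 (1948), 421--423.

\bibitem{Huang}
C.~Huang,
{\em Improved lower bound towards Chen--Chv\'atal conjecture},
arXiv:2310.15058.

\bibitem{Kantor}
I.~Kantor,
{\em Lines in the plane with the $L_1$ metric},
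Discrete Comput. Geom. 70 (2023), 960--974.

\bibitem{KP}
I.~Kantor and B.~Patk\'os,
{\em Towards a de Bruijn--Erd\H{o}s theorem in the $L_1$-metric},
arXiv:1207.3688.

\bibitem{Menger}
K.~Menger,
{\em Untersuchungen \"uber allgemeine Metrik},
Math. Ann. 100 (1928), 75--163.

\end{thebibliography}

\end{document}
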